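\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[parfill]{parskip}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{A short proof of $N$--soliton asymptotics for the defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

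\begin{document}
\maketitle

\begin{abstract}
Cuccagna and Jenkins proved that finite density solutions of the defocusing nonlinear Schr\"odinger equation approach an explicit dark $N$--soliton at the rate $t^{-1}$, uniformly in closed subsectors of $|x|<2t$. We give a short, self-contained proof. A positivity argument bounds the Jost functions uniformly in space and time. Given this bound, Cauchy's formula for one scalar function yields the linear system which defines the $N$--soliton, up to a small error. No Riemann--Hilbert problem or $\dbar$ problem has to be solved. Under the same hypotheses the rate improves to $t^{-3/2}\log t$.
\end{abstract}

\section{Introduction and statement of main results}

This paper concerns the large time behavior of solutions of the defocusing nonlinear Schr\"odinger (NLS) equation on a background of unit density,
\begin{gather}
\im q_t+q_{xx}-2(|q|^2-1)q=0, \label{eq:nls}\\
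q(x,0)=q_0(x),\qquad q_0(x)\to\pm1 \text{ as } x\to\pm\infty. \label{eq:data}
\end{gather}
Each point $z_0$ of the unit circle with $\Im z_0>0$ gives a traveling wave of \eqref{eq:nls}, the dark soliton
\begin{equation}\label{eq:sol}
\sol(x,t;z_0)=z_0(\Re z_0-\im\Im z_0\tanh\varphi)=\frac{1+z_0^2e^{-2\varphi}}{1+e^{-2\varphi}},
\qquad \varphi=(x-2t\Re z_0)\Im z_0 .
\end{equation}
Zakharov and Shabat \cite{ZS} integrated \eqref{eq:nls} by inverse scattering; see also \cite{FT,DPMV}. The \emph{scattering data} of $q_0$, defined in Section~\ref{sec:data}, are a reflection coefficient $r$ on the real line, finitely many points $z_k$ of the upper unit semicircle, and constants $c_k\in\im z_k\R_+$. Data with $r\equiv0$ correspond to the $N$--solitons of Appendix~\ref{app:sol}.

Solitons travel at speeds below $2$ and linear waves at speeds at least $2$, so only solitons should remain in the cone $|x|<2t$. Vartanian \cite{V} computed the asymptotics along the soliton trajectories for Schwartz perturbations of the background, under the non-generic condition $|r(\pm1)|<1$. Cuccagna and Jenkins \cite{CJ} removed this condition, assumed only four derivatives and four moments, and obtained an $N$--soliton approximation with error $\bigo{t^{-1}}$ in closed subsectors of the cone. They used the $\dbar$ version \cite{MM,DM} of the steepest descent method of Deift and Zhou \cite{DZ1}. Wang and Fan \cite{WF1,WF2} carried that method to the exterior and the boundary of the cone. For data near one soliton there are also stability results based on the Marchenko equation \cite{GZ} and on virial estimates in the energy space \cite{BGS,GS,HM}; a recent survey is \cite[Section 1.1]{HM}. We know of no earlier proof of the theorem of \cite{CJ} by a different method.

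\subsection{Results}

Write $\langle x\rangle=\sqrt{1+x^2}$, $\C^\pm=\{\pm\Im z>0\}$, $\R_+=(0,\infty)$ and
\[
L^{p,k}=\{v:\langle x\rangle^kv\in L^p(\R)\},\qquad \Sigma_k=H^k(\R)\cap L^{2,k}.
\]

\begin{theorem}\label{thm:main}
Let $q_0\in\tanh x+\Sigma_4$ have scattering data $\{r,\{z_k,c_k\}_{k=0}^{N-1}\}$, numbered so that $\Re z_0>\dots>\Re z_{N-1}$. Put
\begin{gather}
\alpha=\frac1{2\pi}\int_0^\infty\frac{\log(1-|r(s)|^2)}{s}\,ds,\label{eq:alpha}\\
\widetilde c_k=c_k\exp\left(-\frac1{\im\pi}\int_0^\infty\log(1-|r(s)|^2)\Big(\frac1{s-z_k}-\frac1{2s}\Big)ds\right),\label{eq:ctilde}
\end{gather}
and let $q^{(sol),N}$ be the $N$--soliton with data $\{z_k,\widetilde c_k\}_{k=0}^{N-1}$. For every $\xi_0\in(0,1)$ there is $C=C(q_0,\xi_0)$ such that the solution of \eqref{eq:nls}--\eqref{eq:data} obeys
\begin{equation}\label{eq:main}
\big|q(x,t)-e^{\im\alpha}q^{(sol),N}(x,t)\big|\le Ct^{-3/2}\log t
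\qquad\text{for } t\ge2,\ |x|\le2\xi_0t .
\end{equation}
In the same region
\begin{equation}\label{eq:sep}
q(x,t)=e^{\im\alpha}\Big[1+\sum_{k=0}^{N-1}\Big(\prod_{j<k}z_j^2\Big)\big(\sol(x-x_k,t;z_k)-1\big)\Big]+\bigo{t^{-3/2}\log t},
\end{equation}
where
\begin{equation}\label{eq:xk}
x_k=\frac1{2\Im z_k}\log\Big(\frac{|c_k|}{2\Im z_k}\prod_{j<k}\Big|\frac{z_k-z_j}{z_kz_j-1}\Big|^2\Big)
-\frac1{2\pi}\int_0^\infty\frac{\log(1-|r(s)|^2)}{|s-z_k|^2}\,ds .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{CJ} with a smaller error. Two formulas there contain $\xi=x/2t$, and they compare with ours as follows.

The phase in their version of \eqref{eq:main} is $\alpha(\xi)=\alpha+2\sum_{\Re z_k>\xi}\arg z_k$. It belongs with the multisoliton read off from their model solution $m^{(sol)}$, which is the one used at the end of their proof and equals $\prod_{\Re z_k>\xi}z_k^{-2}$ times ours. So the leading terms are the same. When the $N$--soliton is normalized to tend to $1$ as $x\to+\infty$, as it is here, the phase must be $\alpha=\alpha(1)$; take $q_0=\tanh x$ to see this.

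The product in their version of \eqref{eq:xk} runs over the $j\ne k$ with $\Re z_j>\xi$. It agrees with ours for $\xi$ near $\Re z_k$. For other $\xi$ the choice changes \eqref{eq:sep} by an exponentially small term.
\end{remark}

As in \cite{CJ}, asymptotic stability of multisolitons follows.

\begin{corollary}\label{cor:stab}
Let $q_*\in\tanh x+\Sigma_4$ have reflectionless data $\{0,\{z_j^\circ,c_j^\circ\}_{j=0}^{n-1}\}$, numbered as above. There is $C_*$ such that, whenever $\epsilon=\|q_0-q_*\|_{\Sigma_4}$ is small enough, the data of $q_0$ satisfy
\[
|z_{L+j}-z_j^\circ|+|c_{L+j}-c_j^\circ|\le C_*\epsilon\qquad(0\le j<n)
\]
for some $L\geq0$, and every other $z_k$ lies within $C_*\epsilon$ of $1$ or $-1$. If $\xi_0<1-C_*\epsilon$, then for $t\ge 2$ and $|x|\le2\xi_0t$
\[
q(x,t)=e^{\im\alpha}\prod_{j<L}z_j^2\,\Big[1+\sum_{k=L}^{L+n-1}\Big(\prod_{L\le j<k}z_j^2\Big)\big(\sol(x-x_k,t;z_k)-1\big)\Big]+\bigo{t^{-3/2}\log t}.
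\]
\end{corollary}

Let us say where the simplification lies. In \cite{CJ} the Jost functions are the unknowns of a matrix Riemann--Hilbert problem. The poles are sorted according to $\xi$ and replaced by jumps on circles, a model problem is treated by small norm theory, and the quotient by the model solution is found by inverting a solid Cauchy operator. The model solution is not invertible at $z=\pm1$, where generically $|r|=1$, and a special extension of the jump is built to compensate.

None of these steps occurs below. They are replaced by Lemma~\ref{lem:apriori}, a bound on the Jost functions which uses only $\sup|q|<\infty$. Because of it, the error term in Cauchy's formula can be estimated directly, and the long time analysis inverts nothing but a positive definite $N\times N$ matrix.

Several ingredients are taken from earlier work. Sections~\ref{sec:jost} and~\ref{sec:data} are standard direct scattering theory \cite{FT,DPMV,CJ}, reproved in the form we need. The function $T$ of Section~\ref{sec:scalar} is the conjugating factor of \cite{DZ1}, symmetrized as in \cite{CJ}. Non-analytic extension of a jump comes from \cite{MM,DM}; see \cite{G} for the soliton region of KdV. Positivity of the soliton system goes back to \cite{KM} and is also used in \cite[Appendix A]{CJ}. Lemma~\ref{lem:apriori} rests on the classical Herglotz property of the diagonal Green's function. The closest precedent for our strategy that we know is Piorkowski's \cite{P}, where an a priori $L^p$ bound on the exact solution of a Riemann--Hilbert problem replaces local parametrices for orthogonal polynomials; see also \cite{DZ2}. Our contribution is the uniform bound and the scalar argument built on it. The proofs use only textbook analysis.

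\section{Plan of the proof}

Sections~\ref{sec:jost} and~\ref{sec:data} construct the Jost functions and the scattering data. In Section~\ref{sec:scalar} we assemble from them a scalar function $U(z)$ with $U(\infty)/U(0)=e^{-\im\alpha}q(x,t)$. It has poles at the $z_k$ and an oscillatory jump across $\R$. Without the jump $U$ would be rational, and its residue conditions would be exactly the $N$--soliton system. Section~\ref{sec:time} shows that the jump has little effect: we prove the a priori bound, spread the jump over two sectors in which the oscillation becomes decay, and apply Cauchy's formula. Appendix~\ref{app:sol} contains the algebra of $N$--solitons. Appendix~\ref{app:exist} shows that
\begin{equation}\label{eq:wp}
q-\tanh x\in C(\R;\Sigma_4)\cap C^1(\R;\Sigma_2),\qquad M:=\sup_{x,t}|q(x,t)|<\infty .
\end{equation}
In particular $q-\tanh x\in L^{1,3}$, $q_x\in L^1$ and $q_t\in L^{1,1}$ at every time.

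Constants $C,c>0$ depend only on $q_0$ and $\xi_0$, except in statements made for fixed $t$ or fixed $(x,t)$. Subscripts $1,2$ denote the components of a vector $v\in\C^2$, and $v^*=(\bar v_2,\bar v_1)^T$. The Poisson kernel of $\C^+$ is $P_z(s)=\pi^{-1}\Im z/|s-z|^2$.

\section{Jost functions}\label{sec:jost}

Put
\[
\lambda=\tfrac12(z+z^{-1}),\qquad\zeta=\tfrac12(z-z^{-1}),\qquad
\Phi=2\im\zeta(x-2\lambda t)=\im x(z-z^{-1})-\im t(z^2-z^{-2}).
\]
Equation \eqref{eq:nls} is the compatibility condition $\La_t-\B_x+[\La,\B]=0$ of the system $\psi_x=\La\psi$, $\psi_t=\B\psi$, where
\[
\La=\begin{pmatrix}-\im\lambda&\im\bar q\\-\im q&\im\lambda\end{pmatrix},\qquad
\B=-2\lambda\La+\begin{pmatrix}\im(|q|^2-1)&\bar q_x\\ q_x&-\im(|q|^2-1)\end{pmatrix}.
\]
Both matrices are traceless, so Wronskians of solutions are constant. Let $\La_\pm$ be $\La$ with $q=\pm1$. The vectors $e^+=(z^{-1},1)^T$ and $e^-=(1,-z^{-1})^T$ satisfy $\La_\pm e^\pm=\pm\im\zeta e^\pm$.

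\begin{lemma}\label{lem:jost}
For $z\in\overline{\C^+}\setminus\{0\}$ the equation $\psi_x=\La\psi$ has unique solutions $\psi^\pm=e^{\pm\Phi/2}m^\pm(z;x,t)$ with $m^\pm\to e^\pm$ as $x\to\pm\infty$. They also satisfy $\psi_t=\B\psi$. For fixed $(x,t)$ the following hold.
\begin{enumerate}[(i)]
\item $m^\pm$ is holomorphic in $\C^+$. For $0\le j\le2$, $\partial_z^jm^\pm$ is continuous on $\overline{\C^+}\setminus\{0\}$ and bounded for $|z|\ge\frac12$. The bound is uniform on each half-line $\pm x\ge x_*$.
\item $m^\pm(1/\bar z)=\pm\bar z\,m^\pm(z)^*$, and likewise for $\psi^\pm$.
\item As $z\to\infty$ in $\overline{\C^+}$, $m^+=(0,1)^T+\bigo{1/z}$ and $m^-=(1,0)^T+\bigo{1/z}$. Along each ray in $\C^+$, $zm_1^+\to\bar q(x,t)$ and $zm_2^-\to q(x,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $m=m^-$; the other case is symmetric. Fix $t$ and let $|z|\ge\frac12$. The matrix $A=\La_-+\im\zeta$ satisfies $A^2=2\im\zeta A$, so
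\[
K(s):=e^{sA}=I+A\int_0^se^{2\im\zeta y}dy=I+\frac{e^{2\im\zeta s}-1}{2\zeta}\begin{pmatrix}-z^{-1}&-1\\1&z\end{pmatrix}.
\]
Since $\Im\zeta\ge0$, we have $|\partial_z^jK(s)|\le C\langle s\rangle^{j+1}$ for $s\ge0$ and $j\le2$, by the first formula if $|z|\le2$ and by the second otherwise. Consider
\begin{equation}\label{eq:volterra}
m(x)=e^-+\int_{-\infty}^xK(x-y)(\La(y)-\La_-)m(y)\,dy
\end{equation}
in the bounded continuous functions on a left half-line. There $\langle y\rangle^3|q+1|$ is integrable. Hence the Volterra operator is $C^2$ in $z$ with bounded derivatives, it is holomorphic for $\Im z>0$, and its Neumann series converges uniformly in $z$. This gives existence and (i) for $|z|\ge\frac12$.

A solution of $\psi_x=\La\psi$ which is $o(e^{-\im\zeta x})$ at $-\infty$ has zero Wronskian with $\psi^-$. It is thus a multiple of $\psi^-$, and so it vanishes. This gives uniqueness. If $\psi$ is a solution at $z$, then $\psi^*$ is a solution at $1/\bar z$. This gives (ii) and extends the construction to $0<|z|<\frac12$.

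By \eqref{eq:wp} we may differentiate \eqref{eq:volterra} in $t$, and $m_t\to0$ as $x\to-\infty$. By compatibility $\psi^-_t-\B\psi^-$ solves the $x$--equation. It equals $e^{-\Phi/2}(m_t+2\im\lambda\zeta m-\B m)=o(e^{-\im\zeta x})$, so it is zero.

For (iii) we use the differential equations
\[
\partial_xm_1=-\im z^{-1}m_1+\im\bar qm_2,\qquad\partial_xm_2=\im zm_2-\im qm_1 .
\]
As $K(s)=\diag(1,e^{2\im\zeta s})+\bigo{1/z}$, equation \eqref{eq:volterra} gives, uniformly on left half-lines,
\[
m_1=1+\im\int_{-\infty}^x(\bar q+1)m_2\,dy+\bigo{1/z},\qquad
m_2=-\im\int_{-\infty}^xe^{2\im\zeta(x-y)}(q+1)m_1\,dy+\bigo{1/z}.
\]
Since $\partial_xm_1$ is bounded and $q_x\in L^1$, an integration by parts gives $m_2=\bigo{1/z}$, and then $m_1=1+\bigo{1/z}$. For $\Im z>0$ the second differential equation yields $zm_2(x)=-\im z\int_0^\infty e^{\im zs}(qm_1)(x-s)\,ds$, which tends to $q(x)$ along rays.
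\end{proof}

\section{The scattering data}\label{sec:data}

For real $z\ne0$ the function $\psi^{\pm*}=\pm z^{-1}\psi^\pm(1/z)$ solves the same two equations as $\psi^\pm$. Evaluating their Wronskian at $x=\pm\infty$ gives
\begin{equation}\label{eq:flux}
|\psi_2^+|^2-|\psi_1^+|^2=|\psi_1^-|^2-|\psi_2^-|^2=1-z^{-2}.
\end{equation}
Define
\[
W=\det[\psi^-,\psi^+],\qquad a=\frac{W}{1-z^{-2}},\qquad b=\frac{\det[\psi^{+*},\psi^-]}{1-z^{-2}},\qquad r=\frac ba,
\]
the last two for real $z$ only. None of them depends on $(x,t)$. By Lemma~\ref{lem:jost}, $a$ is holomorphic in $\C^+$ and
\begin{equation}\label{eq:a}
a(1/\bar z)=-\overline{a(z)},\qquad a(z)=1+\bigo{1/z}\text{ as }z\to\infty,\qquad a(z)\to-1\text{ as }z\to0.
\end{equation}
For $z\in\R\setminus\{0,\pm1\}$ we have
\begin{equation}\label{eq:scat}
\psi^-=a\psi^{+*}+b\psi^+,\qquad|a|^2-|b|^2=1,\qquad\bar a\psi^-=\psi^{+*}+b\psi^{-*}.
\end{equation}
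The first identity is Cramer's rule, the second follows on inserting it in \eqref{eq:flux}, and the third follows from the first two. Thus $\ell:=\log|a|=-\frac12\log(1-|r|^2)\ge0$ on $\R$.

For real $s\ne0$ put
\[
f(s)=\frac{\zeta(s)}{\lambda(s)}\,b(s)=\frac{\det[m^{+*},m^-](s;0,0)}{1+s^{-2}} .
\]
By Lemma~\ref{lem:jost}, $f$ is $C^2$, the functions $f,f',f''$ are bounded for $|s|\ge\frac12$, and $f(1/s)=\overline{f(s)}$. With $D=s\partial_s$ it follows that
\begin{equation}\label{eq:f}
|D^jf(s)|\le C(|s|+|s|^{-1})^j,\qquad j=0,1,2 .
\end{equation}

\subsection{The discrete spectrum}

\begin{lemma}\label{lem:zeros}
\begin{enumerate}[(i)]
\item If $W(\pm1)\ne0$, then $(z\mp1)a(z)$ has a finite nonzero limit as $z\to\pm1$ in $\overline{\C^+}$. Otherwise $a(z)$ has one.
\item $a$ has finitely many zeros $z_0,\dots,z_{N-1}$ in $\C^+$. They are simple and lie on the unit circle. If $\psi^-(z_k)=\gamma_k\psi^+(z_k)$, then $c_k:=\gamma_k/a'(z_k)$ belongs to $\im z_k\R_+$.
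\item $\int_\R\ell(s)|s|^{-1}ds<\infty$, and for $z\in\C^+$
\begin{equation}\label{eq:trace}
\log\Big|\frac{a(z)}{\Pi(z)}\Big|=\int_\R P_z(s)\ell(s)\,ds,\qquad\text{where }\ \Pi(z)=\prod_k\frac{z-z_k}{z-\bar z_k}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first case is clear. In the second, $a$ has a finite limit because $W$ is $C^1$, and the limit is nonzero because $|a|\ge1$ on $\R$.

(ii) By (i), \eqref{eq:a} and $|a|\ge1$ on $\R$, zeros cannot accumulate at $\R\cup\{\infty\}$, so they are finite in number. At a zero $z_k$ we have $\psi^-=\gamma_k\psi^+$ with $\gamma_k\neq0$ independent of $(x,t)$, and this solution decays exponentially at both ends. Integrating $\partial_x(|\psi_1|^2-|\psi_2|^2)=2\Im\lambda\,|\psi|^2$ gives $\Im\lambda=0$, that is, $|z_k|=1$. With a prime denoting $\partial_z$, at $z=z_k$ we have
\[
W'=\det[(\psi^-)',\psi^+]+\det[\psi^-,(\psi^+)'],\qquad
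\partial_x\det[(\psi^-)',\psi^+]=-2\im\lambda'\gamma_k\psi_1^+\psi_2^+ .
\]
The first determinant in $W'$ vanishes at $x=-\infty$ and the second at $x=+\infty$. Also $2\lambda'=1-z^{-2}$, and $\psi_1^+=\bar z_k\overline{\psi_2^+}$ by Lemma~\ref{lem:jost}(ii). Hence $a'(z_k)=-\im\gamma_k\bar z_k\int_\R|\psi_2^+|^2dx$, which proves the remaining claims.

(iii) The integral converges because $\ell(1/s)=\ell(s)$, $\ell=\bigo{1/|s|}$ at infinity, and $\ell$ is at most logarithmic at $\pm1$. Multiply $a/\Pi$ by $(z\mp1)/(z+\im)$ for each sign with $W(\pm1)\ne0$. The product is continuous and zero-free on $\overline{\C^+}\cup\{\infty\}$, so the logarithm of its modulus is the Poisson integral of its boundary values. The same is true of the factors $(z\mp1)/(z+\im)$, and \eqref{eq:trace} follows.
\end{proof}

\section{Inverse scattering: set up of a scalar jump relation}\label{sec:scalar}

For $z\notin[0,\infty)$ let
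\[
T(z)=\exp\left(\frac1{\pi\im}\int_0^\infty\ell(s)\Big(\frac1{s-z}-\frac1{2s}\Big)ds\right).
\]
Subscripts $\pm$ on functions of $z$ denote boundary values from $\C^\pm$. Since $\ell$ is real, invariant under $s\mapsto1/s$ and $C^1$ on $\R_+\setminus\{1\}$, the boundary values of $T$ are continuous on that set and
\begin{equation}\label{eq:Tsym}
\overline{T(\bar z)}=T(1/z)=1/T(z),\qquad T_+=|a|^2T_-\ \text{ on }\R_+\setminus\{1\}.
\end{equation}
In particular $T(z_k)$ is real, and \eqref{eq:ctilde} reads
\begin{equation}\label{eq:cT}
\widetilde c_k=c_kT(z_k)^2=c_k\exp\Big(2\int_0^\infty P_{z_k}\ell\,ds\Big)\in\im z_k\R_+ .
\end{equation}
By dominated convergence, $T$ tends to $e^{\im\alpha/2}$ at $0$ and to $e^{-\im\alpha/2}$ at $\infty$ along nonreal rays. In $\C^+$ we have $\log|T(z)|=\int_0^\infty P_z\ell\,ds$, and $P_z(s)\le1/|s|$ when $s\Re z\le0$. So \eqref{eq:trace} gives, for $z\in\C^+$,
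\begin{equation}\label{eq:Tbound}
1\le|T|\le|a/\Pi|,\qquad |T|\le C\ \text{ if }\Re z\le0,\qquad|a/T|\le C\ \text{ if }\Re z\ge0 .
\end{equation}

Define $U$ on $\C\setminus\R$, and $H$ on the second and fourth quadrants, by
\[
U(z)=zT(z)\begin{cases}m_2^-(z)/a(z),&z\in\C^+,\\[2pt] \overline{m_1^+(\bar z)},&z\in\C^-,\end{cases}
\qquad
H(z)=zT(z)\begin{cases}m_2^+(z)/a(z),&z\in\C^+,\ \Re z<0,\\[2pt] -\overline{m_1^-(\bar z)},&z\in\C^-,\ \Re z>0.\end{cases}
\]
Both are holomorphic except for at most simple poles at the $z_k$, and both have continuous boundary values on $\R\setminus\{0,\pm1\}$. By \eqref{eq:Tsym} and \eqref{eq:Tbound}, for $z\in\C^+$,
\begin{equation}\label{eq:H}
|H(z)|\le C\Big|\frac{zm^+(z)}{a(z)}\Big|\ \text{ if }\Re z<0,\qquad
|H(\bar z)|\le C\Big|\frac{zm^-(z)}{a(z)}\Big|\ \text{ if }\Re z>0 .
\end{equation}

\begin{lemma}\label{lem:U}
Fix $(x,t)$.
\begin{enumerate}[(i)]
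\item $U$ is bounded near $0$, $\pm1$ and $\infty$. Along nonreal rays it tends to $U(0):=e^{\im\alpha/2}$ at $0$ and to $U(\infty):=e^{-\im\alpha/2}q(x,t)$ at $\infty$.
\item Away from $\pm1$, $U_+-U_-=be^\Phi H_+$ on $(-\infty,0)$ and $U_+-U_-=-be^\Phi H_-$ on $(0,\infty)$.
\item $\res_{z_k}U=z_k\widetilde c_ke^{\Phi(z_k)}U(\bar z_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:jost}, $zm_2^-$ and $zm_1^+$ are bounded in $\C^+$. They tend to $-1$ and $1$ at $0$, and to $q$ and $\bar q$ at $\infty$ along rays. Moreover $|T/a|\le1/|\Pi|$ in $\C^+$ and $|T|\le1$ in $\C^-$. Now use \eqref{eq:a} and the limits of $T$.

(ii) The second components of the two vector identities in \eqref{eq:scat} are
\[
m_2^-/a-\overline{m_1^+}=be^\Phi m_2^+/a,\qquad\bar am_2^--\overline{m_1^+}=be^\Phi\overline{m_1^-}.
\]
For $z<0$ multiply the first by $zT$. For $z>0$ multiply the second by $zT_-$ and use $\bar aT_-=T_+/a$.

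(iii) The residue is $z_kT(z_k)c_ke^{\Phi(z_k)}m_2^+(z_k)$. By Lemma~\ref{lem:jost}(ii) and \eqref{eq:Tsym}, $m_2^+(z_k)=\bar z_k\overline{m_1^+(z_k)}=T(z_k)U(\bar z_k)$.
\end{proof}

\section{The long time analysis}\label{sec:time}

\subsection{Step 1: a bound uniform in space and time}

The bounds of Lemma~\ref{lem:jost} involve weighted norms of $q(\cdot,t)-\tanh x$, which may grow with $t$. The next one does not.

\begin{lemma}\label{lem:apriori}
There is $C$, depending only on $M=\sup|q|$, such that for all $x$, $t$ and $z\in\C^+$
\[
\Big|\frac{z\,\Pi(z)\,m^\pm(z;x,t)}{(z+\im)\,a(z)}\Big|^2\le C\Big(1+\frac1{\Im\zeta(z)}\Big).
\]
\end{lemma}

\begin{proof}
The map $z\mapsto\lambda$ takes $\{z\in\C^+:|z|>1\}$ conformally onto $\C^+$. For such $z$ and any $\kappa>0$, a solution of $\psi_x=\La\psi$ satisfies
\[
\partial_x\big(\kappa^2|\psi_1|^2-|\psi_2|^2\big)
=2\Im\lambda\,\big(\kappa^2|\psi_1|^2+|\psi_2|^2\big)+2(\kappa^2-1)\Re\big(\im\bar q\,\overline{\psi_1}\psi_2\big),
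\]
and $\psi^\pm\to0$ as $x\to\pm\infty$. Taking $\kappa=1$ we get $|\psi_1^+|<|\psi_2^+|$ and $|\psi_2^-|<|\psi_1^-|$. If $\kappa=2$ and $\Im\lambda=M$, the right side is at least $(8M-6M)|\psi_1\psi_2|\ge0$, so $2|\psi_1^+|\le|\psi_2^+|$. Therefore $w=\psi_1^+\psi_2^-/(\psi_2^+\psi_1^-)$ satisfies $|w|<1$, and $|w|\le\frac12$ when $\Im\lambda=M$. It follows that
\[
G:=\Re\frac{1+w}{1-w}=\frac{|\psi_2^+\psi_1^-|^2-|\psi_1^+\psi_2^-|^2}{|W|^2}
\]
is a positive harmonic function of $\lambda\in\C^+$, with $G\le3$ on the line $\Im\lambda=M$. It extends continuously to real $\lambda$ with $|\lambda|>1$. There, by \eqref{eq:flux}, the numerator equals $\frac12(1-z^{-2})(|m^+|^2+|m^-|^2)$, so that
\[
G\,d\lambda=\frac{|m^+|^2+|m^-|^2}{4|a|^2}\,dz .
\]
A positive harmonic function dominates the Poisson integral of its boundary values. Thus $\int_{|\lambda|>1}P_{\mu+\im M}(\lambda)G\,d\lambda\le3$ for every $\mu\in\R$. Since $0<d\lambda/dz<1$ for real $|z|>1$, we conclude that
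\begin{equation}\label{eq:uloc}
\int_{J\cap\{|s|>1\}}|m^\pm/a|^2\,ds\le C\qquad\text{for every interval $J$ of length }1 .
\end{equation}

Let $h=z\Pi m^\pm/((z+\im)a)$. For fixed $(x,t)$, Lemmas~\ref{lem:jost} and~\ref{lem:zeros} and \eqref{eq:a} show that $h$ is holomorphic in $\C^+$, bounded and continuous on $\overline{\C^+}$, and that $|h(1/\bar z)|=|h(z)|$. In particular $\int_{-1}^1|h|^2ds=\int_{|s|>1}|h|^2s^{-2}ds$. As $|h|\le|m^\pm/a|$ on $\R$, \eqref{eq:uloc} gives $\int_n^{n+1}|h|^2ds\le C$ for every integer $n$. By Poisson's formula and Jensen's inequality,
\[
|h(z)|^2\le\int_\R P_z|h|^2ds\le C\sum_{n\in\mathbb Z}\max_{[n,n+1]}P_z\le C\Big(1+\frac1{\Im z}\Big).
\]
This proves the lemma for $|z|\ge1$, where $\Im z\ge\Im\zeta$. Both $|h|$ and $\Im\zeta$ are invariant under $z\mapsto1/\bar z$, which covers $|z|<1$.
\end{proof}

\subsection{Step 2: removing the jump}

From now on $t\ge2$ and $\xi=x/2t$ satisfies $|\xi|\le\xi_0$. Fix $\theta_0\in(0,1)$ such that $\cos\theta_0$ exceeds $\xi_0$ and every $|\Re z_k|$, and let
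\[
\Omega=\{z=se^{-\im\theta}:\ s\in\R\setminus\{0\},\ 0<\theta<\theta_0\}.
\]
It consists of a sector above the negative axis and a sector below the positive axis. Its closure contains none of the points $z_k,\bar z_k$. In $\Omega$ we write
\[
|s|=e^u,\qquad\rho=|s|+|s|^{-1}=2\cosh u .
\]
Since $s^2+s^{-2}\ge\rho^2/2\ge\rho$,
\begin{equation}\label{eq:phase}
\Re\Phi=2t\sin\theta\,\big[\xi(s+s^{-1})-(s^2+s^{-2})\cos\theta\big]\le-ct\theta\rho^2 .
\end{equation}
We extend $f$ to $\Omega$ by its first order Taylor polynomial in $\log z$, cut off at $\theta=\theta_0$:
\[
\widetilde f(se^{-\im\theta})=(1-\theta^2/\theta_0^2)\big(f(s)-\im\theta Df(s)\big).
\]
Set $R=(\lambda/\zeta)\widetilde fe^\Phi H$ in $\Omega$ and $R=0$ elsewhere. On the real axis $(\lambda/\zeta)\widetilde f=b$. By Lemma~\ref{lem:U}(ii), $U-R$ therefore extends continuously to $\C\setminus\{0,\pm1,z_0,\dots,z_{N-1}\}$.

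\begin{lemma}\label{lem:error}
With $dA$ denoting area measure, $\displaystyle\int_\Omega\frac{|\dbar R(z)|}{|z|}\,dA(z)\le Ct^{-3/2}\log t$.
\end{lemma}

\begin{proof}
Only the factor $\widetilde f$ of $R$ fails to be holomorphic. We have $\bar z\dbar=\frac12(D-\im\partial_\theta)$ and $(D-\im\partial_\theta)(f-\im\theta Df)=-\im\theta D^2f$. The derivative of the cutoff is $\bigo\theta$. So \eqref{eq:f} gives
\[
|z\,\dbar\widetilde f|\le C\theta\rho^2 .
\]
Next, $|\Im\zeta|=\frac12\rho\sin\theta$, and $|\Pi|\ge c$ at the points of $\C^+$ within angle $\theta_0$ of $\R$. Hence \eqref{eq:H} and Lemma~\ref{lem:apriori} give the first of the bounds
\[
|H|\le C\rho\big(1+(\rho\theta)^{-1/2}\big),\qquad
|\lambda/\zeta|=|\coth(u-\im\theta)|\le C\Big(1+\frac1{|u|+\theta}\Big),
\]
and the second is elementary. By \eqref{eq:phase} and $dA=|z|^2du\,d\theta$, the integral in the lemma is at most
\[
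C\int_\R\int_0^{\theta_0}\big(\theta\rho^3+\theta^{1/2}\rho^{5/2}\big)\Big(1+\frac1{|u|+\theta}\Big)e^{-ct\theta\rho^2}\,d\theta\,du .
\]
On $|u|\ge1$ we integrate first in $\theta$ and obtain at most
\[
C\int_\R\big(t^{-2}\rho^{-1}+t^{-3/2}\rho^{-1/2}\big)du\le Ct^{-3/2}.
\]
On $|u|\le1$, where $\rho$ is bounded, we integrate first in $u$ and obtain at most
\[
C\int_0^{\theta_0}\theta^{1/2}\log(2/\theta)\,e^{-ct\theta}d\theta\le Ct^{-3/2}\log t.\qedhere
\]
\end{proof}

\subsection{Step 3: Cauchy's formula}

\begin{lemma}\label{lem:cauchy}
Let $\nu_k=\widetilde c_ke^{\Phi(z_k)}U(\bar z_k)$. For $z\in\{0,\bar z_0,\dots,\bar z_{N-1}\}$,
\[
\Big|U(z)-U(\infty)-\sum_k\frac{z_k\nu_k}{z-z_k}\Big|\le Ct^{-3/2}\log t .
\]
\end{lemma}

\begin{proof}
We first prove an identity for fixed $(x,t)$, so constants in this paragraph may depend on $(x,t)$. By \eqref{eq:H} and Lemmas~\ref{lem:jost} and~\ref{lem:zeros}, $H=\bigo\rho$ in $\Omega$. The function $R$ is bounded near $\pm1$, where $\lambda/\zeta$ has a simple pole. Indeed, if $W(\pm1)\ne0$, then $H=\bigo{|z\mp1|}$ by \eqref{eq:H}. If $W(\pm1)=0$, then $f(\pm1)=0$ because $|f|\le|W|$ on $\R$, and so $\widetilde f=\bigo{|z\mp1|}$. Further, as $|s|$ tends to $0$ or $\infty$, the mean of $|R|$ over the circle of radius $|s|$ is at most
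\[
C\int_0^{\theta_0}\rho(1+\theta\rho)e^{-ct\theta\rho^2}d\theta=\bigo{1/\rho}.
\]
By Lemma~\ref{lem:U}(i) and dominated convergence, $U-R$ therefore converges in mean on small circles to $U(0)$ and on large circles to $U(\infty)$.

Apply the Cauchy--Pompeiu formula to $U-R$ on the annulus $\varepsilon<|\varsigma|<1/\varepsilon$, with discs of radius $\varepsilon$ about $\pm1$ and the $z_k$ removed. On this domain $U-R$ is continuous, it is $C^1$ off four rays, and its $\dbar$ derivative $-\dbar R$ is integrable. Letting $\varepsilon\to0$ and using Lemma~\ref{lem:U}(iii), we obtain
\[
U(z)=U(\infty)+\sum_k\frac{z_k\nu_k}{z-z_k}+\frac1\pi\int_\Omega\frac{\dbar R(\varsigma)}{\varsigma-z}\,dA(\varsigma).
\]
For $z=0$ the left side is the contribution of the inner circle. Each of the points $z$ under consideration satisfies $|\varsigma-z|\ge c|\varsigma|$ for $\varsigma\in\Omega$, so Lemma~\ref{lem:error} bounds the integral uniformly.
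\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:stab}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta=t^{-3/2}\log t$. Lemma~\ref{lem:cauchy} at $z=0$ says
\begin{equation}\label{eq:recover}
e^{-\im\alpha/2}q(x,t)=e^{\im\alpha/2}+\sum_k\nu_k+\bigo\delta .
\end{equation}
Subtracting the case $z=0$ from the case $z=\bar z_j$ gives
\[
U(\bar z_j)=e^{\im\alpha/2}+\sum_k\frac{\bar z_j}{\bar z_j-z_k}\,\nu_k+\bigo\delta .
\]
Multiply by $\im z_j$. By \eqref{eq:cT}, $\im z_jU(\bar z_j)=\nu_j/g_j$ with $g_j=|\widetilde c_j|e^{\Phi(z_j)}>0$, so
\[
\frac{\nu_j}{g_j}+\sum_k\frac{\im}{z_k-\bar z_j}\,\nu_k=\im z_je^{\im\alpha/2}+\bigo\delta .
\]
Up to the factor $e^{\im\alpha/2}$ and the error, this is the system \eqref{eq:system} for the coefficients $\beta_k$ of $q^{(sol),N}=1+\sum_k\beta_k$. Its inverse is bounded independently of $(x,t)$ by \eqref{eq:inverse}. Hence $\nu_k=e^{\im\alpha/2}\beta_k+\bigo\delta$, and \eqref{eq:recover} becomes \eqref{eq:main}. Lemma~\ref{lem:sep} and \eqref{eq:cT} then give \eqref{eq:sep} and \eqref{eq:xk}.
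\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
By \eqref{eq:volterra} and its analogue for $m^+$, the functions $m^\pm(z;0,0)$ and $W(z)$ for $q_0$ and for $q_*$ differ by $\bigo\epsilon$, uniformly in $|z|\ge\frac12$. For $q_*$, \eqref{eq:trace} gives $|W|=|1-z^{-2}||\Pi|$. The $z_k$ lie on the unit circle, so each is within $\bigo\epsilon$ of $\pm1$ or of some $z_j^\circ$. By Rouch\'e's theorem exactly one lies near each $z_j^\circ$. By Cauchy's estimates its constant $\gamma_k/a'(z_k)$ is $c_j^\circ+\bigo\epsilon$. Now apply \eqref{eq:sep}. For $|x|\le2\xi_0t$ the solitons with $k<L$ equal $z_k^2$ and those with $k\ge L+n$ equal $1$, up to exponentially small errors. The terms with $k<L$ telescope.
\end{proof}

\appendix

\section{$N$--solitons}\label{app:sol}

Let $z_0,\dots,z_{N-1}\in\C^+$ lie on the unit circle, with strictly decreasing real parts, and let $\widetilde c_j\in\im z_j\R_+$. Put
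\[
g_j=|\widetilde c_j|e^{\Phi(z_j)}=|\widetilde c_j|e^{-2(x-2t\Re z_j)\Im z_j},\qquad
Y_{jk}=\frac{\im}{z_k-\bar z_j}=\int_0^\infty\overline{e^{\im z_jy}}\,e^{\im z_ky}\,dy .
\]
The $N$--soliton with these data is
\begin{equation}\label{eq:system}
q^{(sol),N}=1+\sum_k\beta_k,\qquad\text{where}\quad\frac{\beta_j}{g_j}+\sum_kY_{jk}\beta_k=\im z_j\quad(0\le j<N).
\end{equation}
This is the system of \cite[Appendix A]{CJ} with its $j$th row divided by $g_j$. The matrix $Y$ is the Gram matrix of linearly independent functions, so it is positive definite. Therefore
\begin{equation}\label{eq:inverse}
\|(\Lambda+Y)^{-1}\|\le\|Y^{-1}\|\qquad\text{for every diagonal matrix }\Lambda\ge0,
\end{equation}
and the same holds for principal submatrices of $Y$.

\begin{lemma}\label{lem:sep}
Uniformly for $x\in\R$ and $t\ge1$,
\[
q^{(sol),N}=1+\sum_{k=0}^{N-1}\Big(\prod_{j<k}z_j^2\Big)\big(\sol(x-x_k,t;z_k)-1\big)+\bigo{e^{-ct}},
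\]
where $x_k$ is defined by $\displaystyle e^{2x_k\Im z_k}=\frac{|\widetilde c_k|}{2\Im z_k}\prod_{j<k}\Big|\frac{z_k-z_j}{z_kz_j-1}\Big|^2$.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Choose $k$ with $\Re z_k$ nearest to $x/2t$. Up to $\bigo{e^{-ct}}$, the $j$th soliton equals $z_j^2$ for $j<k$ and $1$ for $j>k$. So the right side telescopes to $\prod_{j<k}z_j^2\cdot\sol(x-x_k,t;z_k)+\bigo{e^{-ct}}$.

Likewise $1/g_j=\bigo{e^{-ct}}$ for $j<k$ and $g_j=\bigo{e^{-ct}}$ for $j>k$. The $\beta_j$ are bounded by \eqref{eq:inverse}, so \eqref{eq:system} gives $\beta_j=\bigo{e^{-ct}}$ for $j>k$. Delete the equations and unknowns with $j>k$, and replace $1/g_j$ by $0$ for $j<k$. By \eqref{eq:inverse}, the solution of this reduced system satisfies $\widehat\beta_j=\beta_j+\bigo{e^{-ct}}$. In terms of
\[
F(z)=1+\sum_{j\le k}\frac{\widehat\beta_jz}{z-z_j},
\]
we have $q^{(sol),N}=F(\infty)+\bigo{e^{-ct}}$, and the reduced system says that $F(\bar z_j)=0$ for $j<k$ and $\widehat\beta_k=\im z_kg_kF(\bar z_k)$. The vanishing conditions and $F(0)=1$ force
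\[
F(z)=p(z)\Big(1+\frac{\omega z}{z-z_k}\Big),\qquad p(z)=\prod_{j<k}\frac{1-zz_j}{1-z\bar z_j},\qquad\widehat\beta_k=p(z_k)\,\omega .
\]
Since $p(\bar z_k)/p(z_k)=\prod_{j<k}|(z_k-z_j)/(z_kz_j-1)|^2$, the last equation of the system becomes
\[
\omega=e^{-2\varphi}(2\im z_k\Im z_k-\omega),\qquad\varphi=(x-x_k-2t\Re z_k)\Im z_k .
\]
As $2\im z_k\Im z_k=z_k^2-1$, \eqref{eq:sol} gives $1+\omega=\sol(x-x_k,t;z_k)$. Finally $F(\infty)=(1+\omega)\prod_{j<k}z_j^2$.
\end{proof}

\section{Global existence and boundedness of the solution}\label{app:exist}

We recall the standard proof of \eqref{eq:wp}. Since $\tanh x$ is a stationary solution, $v=q-\tanh x$ satisfies $\im v_t+v_{xx}=\mathcal N(v)$, where $\mathcal N$ is a polynomial in $v$, $\bar v$ and $\tanh x$ which vanishes at $v=0$. The norm of $\Sigma_k$ is equivalent to $\sum_{j+l\le k}\|x^j\partial_x^lv\|_{L^2}$, and $xe^{\im t\partial_x^2}=e^{\im t\partial_x^2}(x-2\im t\partial_x)$. Hence $e^{\im t\partial_x^2}$ is a strongly continuous group on $\Sigma_4$. The product estimate
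\[
\|vw\|_{\Sigma_4}\le C\big(\|v\|_{L^\infty}\|w\|_{\Sigma_4}+\|w\|_{L^\infty}\|v\|_{\Sigma_4}\big)
\]
shows that $\mathcal N$ is Lipschitz on bounded subsets of $\Sigma_4$ and that $\|\mathcal N(v)\|_{\Sigma_4}\le C(1+\|v\|_{L^\infty}^2)\|v\|_{\Sigma_4}$. The contraction principle gives a unique local solution, continuous in $\Sigma_4$. By the equation it is $C^1$ in $\Sigma_2$.

At this regularity, differentiation in $t$ shows that $E=\int(|q_x|^2+(|q|^2-1)^2)\,dx$ is conserved. Since
\[
\big|\partial_x\big(\tfrac13|q|^3-|q|\big)\big|\le\big||q|^2-1\big|\,|q_x|
\]
and $|q|\to1$ at infinity, we get $\frac13|q|^3-|q|\le E/2$. Thus $|q|$ is bounded in terms of $E$ alone. By Gronwall's inequality $\|v\|_{\Sigma_4}$ stays bounded on bounded time intervals, so the solution is global.

\begin{thebibliography}{99}

\bibitem{BGS} F.~B\'ethuel, P.~Gravejat and D.~Smets, Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015), 1327--1381.

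\bibitem{CJ} S.~Cuccagna and R.~Jenkins, On the asymptotic stability of $N$--soliton solutions of the defocusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 343 (2016), 921--969; arXiv:1410.6887.

\bibitem{DZ1} P.~Deift and X.~Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. 137 (1993), 295--368.

\bibitem{DZ2} P.~Deift and X.~Zhou, A priori $L^p$ estimates for solutions of Riemann--Hilbert problems, arXiv:math/0206224.

\bibitem{DPMV} F.~Demontis, B.~Prinari, C.~van der Mee and F.~Vitale, The inverse scattering transform for the defocusing nonlinear Schr\"odinger equations with nonzero boundary conditions, Stud. Appl. Math. 131 (2013), 1--40.

\bibitem{DM} M.~Dieng and K.~D.~T.-R.~McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

\bibitem{FT} L.~D.~Faddeev and L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, Berlin, 1987.

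\bibitem{GZ} P.~G\'erard and Z.~Zhang, Orbital stability of traveling waves for the one-dimensional Gross--Pitaevskii equation, J. Math. Pures Appl. 91 (2009), 178--210.

\bibitem{G} P.~Giavedoni, Long-time asymptotic analysis of the Korteweg--de Vries equation via the dbar steepest descent method: the soliton region, arXiv:1512.08802.

\bibitem{GS} P.~Gravejat and D.~Smets, Asymptotic stability of the black soliton for the Gross--Pitaevskii equation, Proc. Lond. Math. Soc. 111 (2015), 305--353.

\bibitem{HM} J.~Holmer and N.~Malik, Direct virial estimates and asymptotic stability of gray solitons, arXiv:2611.40174.

\bibitem{KM} I.~Kay and H.~E.~Moses, Reflectionless transmission through dielectrics and scattering potentials, J. Appl. Phys. 27 (1956), 1503--1508.

\bibitem{MM} K.~T.-R.~McLaughlin and P.~D.~Miller, The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, Int. Math. Res. Pap. (2006), Art. ID 48673.

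\bibitem{P} M.~Piorkowski, Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{V} A.~H.~Vartanian, Long-time asymptotics of solutions to the Cauchy problem for the defocusing nonlinear Schr\"odinger equation with finite-density initial data. II. Dark solitons on continua, Math. Phys. Anal. Geom. 5 (2002), 319--413.

\bibitem{WF1} Z.~Wang and E.~Fan, The defocusing NLS equation with nonzero background: large-time asymptotics in the solitonless region, arXiv:2108.09677.

\bibitem{WF2} Z.~Wang and E.~Fan, The defocusing NLS equation with nonzero background: Painlev\'e asymptotics in two transition regions, arXiv:2211.03914.

\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, Interaction between solitons in a stable medium, Sov. Phys. JETP 37 (1973), 823--828.

\end{thebibliography}

\end{document}
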